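\documentclass[letterpaper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rw}{read}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tab}{Tab}
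\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}

\title{Schensted insertion for all unit interval orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a natural unit interval order $\cP$ avoiding two suborders, Kim and Pylyavskyy constructed a descent-preserving Robinson-Schensted correspondence, and deduced that $\cP$-Knuth equivalence classes are Schur positive. We construct a correspondence preserving descents and inversions for every natural unit interval order. Like Schensted's, it inserts one letter at a time into a $\cP$-tableau. It yields an equivalence relation on words, stable under appending letters, in which each class contains the reading word of exactly one $\cP$-tableau and has a single Schur function as its generating function. The construction rests on a new positivity theorem for colorings with one restricted color, which we prove using the enhanced nilpotent cone.
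\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Stanley-Stembridge conjecture has guided the study of chromatic symmetric functions of unit interval orders for three decades. It was proved by Hikita \cite{Hik}, and a proof of the graded $e$-positivity conjectured by Shareshian and Wachs appears in the recent preprint \cite{OAI}. The Schur expansion has been known much longer. Gasharov \cite{Gas} showed that its coefficients count $\cP$-tableaux, and Shareshian and Wachs \cite{SW} added the grading by inversions. Both arguments use sign-reversing involutions, and Stanley \cite{Sta} asked for a Robinson-Schensted correspondence that explains the result.

Several partial answers are known. Sundquist, Wagner, and West \cite{SWW} gave an insertion algorithm. Chow \cite{Cho} observed that such an algorithm should preserve descents, and showed that theirs does when $\cP$ avoids a certain four-element order. Kim and Pylyavskyy \cite{KP} constructed a descent-preserving correspondence when $\cP$ avoids two larger orders, which they denote $\cP_{(3,1,1),5}$ and $\cP_{(4,2,1,1),6}$. Celano \cite{Cel} treated posets with no three-element chain, and Ehrhard \cite{Ehr} treated tableaux made of two chains.

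Kim and Pylyavskyy also defined $\cP$-Knuth equivalence. Their main theorem says, under the same avoidance condition, that the generating function of a class is a sum of Schur functions, one for each $\cP$-tableau whose reading word lies in the class. Blasiak, Eriksson, Pylyavskyy, and Siegl \cite{BEPS} proved this expansion for all $(3+1)$-free posets; see also Hwang \cite{Hwa}. Their proof uses noncommutative Schur functions and gives no insertion algorithm. Moreover, a $\cP$-Knuth class may contain several reading words, so these classes cannot be the fibers of an insertion map.

In this paper we show that every natural unit interval order admits a Schensted insertion $T\leftarrow y$ preserving descents and inversions (Theorem \ref{thm:rs}). No suborder is excluded, and letters may repeat. The fibers give our main theorem (Theorem \ref{thm:main}), a form of the theorem of Kim and Pylyavskyy in which every class contributes exactly one Schur function.

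The essential point is that the tableau of a word $wy$ depends only on $y$ and the tableau of $w$. Without this requirement, a descent-preserving bijection exists simply by counting. With it, one needs a family of inequalities (Proposition \ref{prop:ineq}) that the known Schur expansions do not address. The algorithm of \cite{KP} does not proceed letter by letter, even where it applies (Example \ref{ex:kp}).

We derive the inequalities from a positivity theorem of independent interest (Theorem \ref{thm:pos}). If the last of $N$ colors is forbidden on an initial segment of $\cP$, then the graded generating function of proper colorings is a nonnegative combination of the products $s_\mu(x_1,\dots,x_N)s_\nu(x_1,\dots,x_{N-1})$. Restricted colorings of a similar kind were shown to be slide positive by Tewari, Wilson, and Zhang \cite{TWZ}. For unrestricted colorings, the relevant geometry was developed by Precup and Sommers \cite{PS} on the nilpotent cone and by Kato \cite{Kat} on the affine Grassmannian. We encode the restricted color by an extra vector, which leads to the enhanced nilpotent cone of Achar-Henderson \cite{AH} and Finkelberg-Ginzburg-Travkin \cite{FGT}.

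Two limitations should be stated. Our insertion is computed from sorted lists of exponential size, so finding an efficient bumping rule remains open. Also, we do not prove that our classes can be chosen inside the $\cP$-Knuth classes, so our theorem does not imply that of \cite{BEPS}.

Section \ref{sec:def} fixes notation, and Section \ref{sec:main} states the main theorem and the positivity theorem. Section \ref{sec:rs} describes the algorithm, and Section \ref{sec:ex} contains examples. The proofs occupy Sections \ref{sec:pfpos}--\ref{sec:pfmain}.

\section{Definitions and notations}\label{sec:def}

We write $[a,b]$ for the set of integers $x$ with $a\le x\le b$.

\subsection{Partitions and standard tableaux}
Diagrams are drawn in English notation, and $\lambda'$ is the conjugate of $\lambda$. If $\lambda$ has $r$ removable boxes, we call them \emph{corners} and number them $1,\dots,r$ from the top. Thus corner $1$ is the bottom box of the last column. We number the addable boxes $0,\dots,r$ from the top. Then
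\begin{equation}\label{eq:lower}
\text{addable box $j$ is in a strictly lower row than corner $i$}\iff j\ge i.
\end{equation}
Let $\SYT_\lambda$ be the set of standard Young tableaux of shape $\lambda\vdash d$. For $Q\in\SYT_\lambda$, let $\des(Q)$ be the set of $i$ such that $i+1$ lies in a strictly lower row than $i$. For $D\subset[1,d-1]$, let $F_D$ be Gessel's fundamental quasisymmetric function of degree $d$. We put
\[
F_{\lambda,i}=\sum_{Q\in\SYT_\lambda,\ d\text{ in corner }i}F_{\des(Q)},\qquad\text{so that}\qquad s_\lambda=\sum_iF_{\lambda,i}.
\]

\subsection{Natural unit interval orders}
A partial order $\cP=([1,n],\prec)$ is a \emph{natural unit interval order} if there are real numbers $u_1<\dots<u_n$ such that $a\prec b$ exactly when $u_a+1<u_b$. After multiplying all $u_a$ by a number slightly less than $1$, we may assume that $u_a+1\neq u_b$ for all $a,b$. Then $a\prec b$ means that $I_a=[u_a,u_a+1)$ lies entirely to the left of $I_b$. Put $p(b)=|\{a\mid a\prec b\}|$. The function $p$ is weakly increasing, $p(b)<b$, and
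\[
a\prec b\iff a\le p(b).
\]
We fix such an order throughout.

\subsection{Words}
A word $w=w_1\cdots w_d$ has letters in $[1,n]$, with repetitions allowed. Its \emph{content} is $c=(c_1,\dots,c_n)$, where $c_a$ is the multiplicity of $a$. We set
\begin{align*}
\des(w)&=\{i\mid w_i\succ w_{i+1}\},\\
\inv(w)&=|\{(i,j)\mid i<j,\ w_i>w_j,\ w_i\not\succ w_j\}|.
\end{align*}
The latter is the fake $\cP$-inversion number of \cite{KP}. The \emph{type} of $w$ is the pair $(c,\inv(w))$, and $W(c,k)$ is the set of words of type $(c,k)$. Note that the type of $wy$ depends only on the letter $y$ and the type of $w$.

\subsection{Arrays and $\cP$-tableaux}
An \emph{array} is a sequence $C=(C_1,\dots,C_N)$ of possibly empty chains of $\cP$, called columns and drawn increasing downwards. Its reading word $\rw(C)$ lists $C_1,\dots,C_N$ in turn, each in decreasing order. An array inherits its type and inversion number from its reading word. We write $x^C=\prod_ix_i^{|C_i|}$.

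A \emph{$\cP$-tableau} of shape $\lambda$ is an array with column lengths $\lambda'_1,\dots,\lambda'_{\lambda_1}$ such that $a\not\succ b$ whenever $a$ is immediately to the left of $b$. Let $\Tab_\lambda$ be the set of these, and let $\Tab_\lambda(c,k)$ be the subset of type $(c,k)$.

For a nonempty $\cP$-tableau $T$, let $\last(T)$ be the top entry of its last column. Let $T^-$ be obtained by deleting this entry and sliding the rest of that column up. By transitivity $T^-$ is a $\cP$-tableau. Its shape is $\sh(T)$ without corner $1$, and $\rw(T)=\rw(T^-)\last(T)$.

\section{Equivalence classes and the main theorem}\label{sec:main}

\subsection{The main theorem}
Following \cite{KP}, the generating function of a set $V$ of words of the same length is $\gamma_V=\sum_{w\in V}t^{\inv(w)}F_{\des(w)}$.

\begin{thm}[Main theorem]\label{thm:main}
For every natural unit interval order $\cP$ there is an equivalence relation $\approx$ on words with the following properties.
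\begin{enumerate}[label=\textnormal{(\Alph*)}]
\item Equivalent words have the same type.
\item If $w\approx w'$, then $wy\approx w'y$ for every letter $y$.
\item Each class $V$ contains the reading word of exactly one $\cP$-tableau $T$, and
\[
\gamma_V=t^{\inv(T)}s_{\sh(T)}.
\]
\end{enumerate}
\end{thm}

The proof is in Section \ref{sec:pfmain}. One cannot require in addition that $yw\approx yw'$; see Example \ref{ex:sharp}.

\subsection{Colorings with a restricted color}
For a set $W$ of words of length $d$, an integer $m\in[0,n]$, and $N\ge1$, define
\[
X^N(W,m)=\sum_Cx^C,
\]
summed over arrays $C=(C_1,\dots,C_N)$ with $\rw(C)\in W$ and $C_N\cap[1,m]=\emptyset$. Arrays of content $(1,\dots,1)$ are the proper colorings of the incomparability graph of $\cP$. For this content, $\sum_kt^kX^N(W(c,k),0)$ is the chromatic quasisymmetric function of \cite{SW} in $N$ variables.

\begin{thm}\label{thm:pos}
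For every type $(c,k)$ and every $m\in[0,n]$ there are nonnegative integers $g_{\mu\nu}$ such that, for all $N$,
\[
X^N(W(c,k),m)=\sum_{\mu,\nu}g_{\mu\nu}\,s_\mu(x_1,\dots,x_N)\,s_\nu(x_1,\dots,x_{N-1}).
\]
\end{thm}

The proof is in Section \ref{sec:pfpos}.

\section{$\cP$-Robinson-Schensted algorithm}\label{sec:rs}

\subsection{$\cP$-insertions}
\begin{defn}
A \emph{$\cP$-insertion} assigns a $\cP$-tableau $T\leftarrow y$ to each $\cP$-tableau $T$ and letter $y$, subject to the following conditions.
\begin{enumerate}[label=(I\arabic*)]
\item For each $\mu$ it is a bijection $\Tab_\mu\times[1,n]\to\bigsqcup_\lambda\Tab_\lambda$, where $\lambda$ runs over the shapes obtained by adding a box to $\mu$.
\item $T\leftarrow y$ has the same type as the word $\rw(T)y$.
\item In $(T\leftarrow x)\leftarrow y$, the second new box is in a strictly lower row than the first if and only if $x\succ y$.
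\item $T^-\leftarrow\last(T)$ equals $T$.
\end{enumerate}
\end{defn}

For the usual order on $[1,n]$, Schensted's row insertion is an example, and (I3) is the row bumping lemma \cite[\S1.1]{Ful}. Given a $\cP$-insertion, let $PT(w)=(\cdots(\emptyset\leftarrow w_1)\cdots)\leftarrow w_d$, and let $QT(w)$ be the standard tableau recording the order in which boxes appear.

\begin{thm}\label{thm:rs}
Every natural unit interval order admits a $\cP$-insertion. The resulting correspondence has the following properties.
\begin{enumerate}[label=\textnormal{(\Alph*)}]
\item $w\mapsto(PT(w),QT(w))$ is a bijection from words of length $d$ to $\bigsqcup_{\lambda\vdash d}\Tab_\lambda\times\SYT_\lambda$.
\item $PT(w)$ has the same type as $w$.
\item $\des(QT(w))=\des(w)$.
\item $PT(\rw(T))=T$ for every $\cP$-tableau $T$.
\end{enumerate}
\end{thm}

\begin{rmk}
Join $w$ and $w'$ by an edge of color $i$ if $PT(w)=PT(w')$ and their recording tableaux differ by an elementary dual equivalence on $i-1,i,i+1$. The components are dual equivalence graphs in the sense of Assaf \cite{Ass}, whereas the graphs of \cite{KP} are in general only D graphs. By (I1), an edge of color $i$ changes no letter after position $i+1$.
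\end{rmk}

\subsection{The inequalities}
For a set $W$ of words of length $d\ge1$, put
\[
G(W,m)=\sum_{w\in W,\ w_d>m}F_{\des(w)}.
\]

\begin{prop}\label{prop:ineq}
Fix a type $(c,k)$ of words of length $d\geq1$. For each $m\in[0,n]$ there are unique integers $a_m(\lambda,i)$ such that $G(W(c,k),m)=\sum_{\lambda,i}a_m(\lambda,i)F_{\lambda,i}$. They satisfy:
\begin{enumerate}[label=\textnormal{(\Alph*)}]
\item $a_m(\lambda,1)\ge a_m(\lambda,2)\ge\cdots$;
\item $a_m(\lambda,1)=|\{T\in\Tab_\lambda(c,k)\mid\last(T)>m\}|$;
\item $a_0(\lambda,i)=|\Tab_\lambda(c,k)|$ for every corner $i$.
\end{enumerate}
\end{prop}

The proof is in Section \ref{sec:pfineq}.

\subsection{The algorithm}\label{sec:alg}
We construct the insertion by induction on size. Suppose that $S\leftarrow y$ is defined for all $S$ of size less than $d$, and that (I1)--(I3) hold wherever they make sense. For $T$ of size $d$ and a corner $i$ of its shape, there is a unique pair $(S,y)$ whose insertion produces $T$ with new box in corner $i$. Denote this letter by $y_i(T)$. We speak of a \emph{partial insertion of level $d$} if, in addition,
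\begin{equation}\label{eq:nested}
p(y_1(T))\ge p(y_2(T))\ge\cdots\qquad\text{for all $T$ of size $d$}.
\end{equation}
In that case, for each letter $y$ the set $\{i\mid y_i(T)\succ y\}$ has the form $[1,j]$ with $j\ge0$. We define $\bx(T,y)$ to be addable box $j$ of $\sh(T)$. By \eqref{eq:lower}, (I3) holds at the next level exactly when $T\leftarrow y$ always adds this box.

We need one statistic on tableaux. Call a shape \emph{stepped} if it has at least two columns and its last column is strictly shorter than the preceding one. Suppose $T$ has stepped shape. Slide its last column down one row and put a letter $y$ on top. The result is a $\cP$-tableau if and only if $y\le p(\last(T))$, $y>p(f)$ for the top entry $f$ of the preceding column, and some conditions not involving $y$ hold. So the admissible letters form an interval
\[
[\theta(T)+1,\ p(\last(T))],
\]
where we put $\theta(T)=p(\last(T))$ if there are none. If the shape of $T$ is not stepped, we also put $\theta(T)=p(\last(T))$.

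To pass from level $d$ to level $d+1$, do the following for each $\lambda\vdash d+1$ and each type $(c,k)$. Ties are broken by the lexicographic order of reading words.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item For each corner $i$ of $\lambda$, let $E_i=E_i(\lambda,c,k)$ be the set of pairs $(S,y)$ such that $\sh(S)$ is $\lambda$ without corner $i$, $\bx(S,y)$ is that corner, and $\rw(S)y\in W(c,k)$.
\item List each $E_i$ in weakly decreasing order of $y$. List $\Tab_\lambda(c,k)$ in weakly decreasing order of $\theta$.
\item For each $T\in\Tab_\lambda(c,k)$, define $T^-\leftarrow\last(T)$ to be $T$. For each $i\ge2$, also define $S\leftarrow y$ to be $T$, where $(S,y)$ has the same position in the list $E_i$ as $T$ has in its list.
\end{enumerate}
In Section \ref{sec:pfmain} we show that this procedure never fails.

\section{Examples}\label{sec:ex}

\begin{example}
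Let $n=3$, with $1\prec3$ the only relation, and take $c=(1,1,1)$ and $m=1$. Write $\bar e_j=e_j(x_1,\dots,x_{N-1})$. Then
\[
\sum_kt^kX^N(W(c,k),1)=e_3+t\,(e_3+e_2\bar e_1)+t^2\bar e_3,
\]
in agreement with Theorem \ref{thm:pos}.
\end{example}

In the remaining examples $n=4$, and $a\prec b$ means $b-a\ge2$. We write tableaux by rows, from the top.

\begin{example}\label{ex:kp}
The set $\{3241,3421,4231,4312,4132\}$ is a $\cP$-Knuth class with generating function $t^2(s_{31}+s_{22})$; see \cite[\S4]{KP}. Let $S=23/4$. The words inserting to $S$ are $423$ and $342$, so $y_1(S)=3$ and $y_2(S)=2$. Since $3\succ1$ and $2\not\succ1$, the letter $1$ creates addable box $1$, and $S\leftarrow1$ is $21/43$. Thus $\{4231,3421\}$ is one of our classes, with generating function $t^2s_{22}$.

The algorithm of \cite{KP} reads words from right to left, and it also sends both words to $21/43$ \cite[\S7.3]{KP}. The letters it reads last are $4$ and $3$. Since $(2,2)$ has only one corner, that algorithm does not iterate a map satisfying (I1).
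\end{example}

\begin{example}\label{ex:sharp}
Suppose a relation as in Theorem \ref{thm:main} were also stable under prepending letters. A word of length $3$ with descent set $\{2\}$ must be equivalent to a word of the same type with descent set $\{1\}$. This forces $241\approx421$ and $342\approx423$, hence $3241\approx3421\approx4231$. The outer two words have descent sets $\{3\}$ and $\{1,3\}$. But no Schur function of degree $4$ contains both $F_{\{3\}}$ and $F_{\{1,3\}}$.
\end{example}

\section{Proof of Theorem \ref{thm:pos}}\label{sec:pfpos}

Fix $c$, $m$, and $N$, and let $d=\sum_ac_a$. Symmetric functions are evaluated at $x_1,\dots,x_N$, and a bar indicates evaluation at $x_1,\dots,x_{N-1}$. Fix distinct primes $q,\ell$ and an isomorphism $\Ql\cong\bC$.

\subsection{The varieties}
Let $U=\overline{\bF}_q^{\,d}$. The \emph{enhanced nilpotent cone} $\cE$ is the variety of pairs $(v,\xi)$ with $v\in U$ and $\xi$ a nilpotent endomorphism of $U$. Let $Y=Y(\cP,c,m)$ be the variety of triples $(v,\xi,U_\bullet)$, where $(v,\xi)\in\cE$ and $U=U_0\supset U_1\supset\dots\supset U_n=0$ is a flag satisfying
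\[
\dim U_{b-1}/U_b=c_b,\qquad \xi U_{p(b)}\subset U_b\quad(b\in[1,n]),\qquad v\in U_m.
\]
It is a vector bundle over a partial flag variety, so it is smooth. The projection $\pi:Y\to\cE$ is proper, $GL(U)$-equivariant, and defined over $\bF_q$.

\subsection{Counting lattices}
Let $\bq=q^r$ with $r\ge1$. Let $f_Y$ be the function on $\cE(\bF_\bq)$ counting the $\bF_\bq$-points in the fibers of $\pi$.

Put $O=\bF_\bq[[z]]$. Let $\epsilon_1,\dots,\epsilon_N$ be the standard basis of $O^N$, and let $M^i$ be the span of $\epsilon_i,\dots,\epsilon_N$. For a submodule $L\subset O^N$ of finite codimension, the image of $L\cap M^i$ in $M^i/M^{i+1}\cong O$ is $z^{\omega_i(L)}O$ for some $\omega_i(L)\ge0$. If $L$ has codimension $d$, choose a basis of $O^N/L$. The image of $\epsilon_N$ and multiplication by $z$ then give a point $[L]\in\cE(\bF_\bq)$. For a function $f$ on $\cE(\bF_\bq)$ define
\[
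\Theta(f)=\sum_{\operatorname{codim}L=d}f([L])\prod_{i=1}^N(\bq^{1-i}x_i)^{\omega_i(L)}.
\]
Finally, set $\eta=\sum_a\binom{c_a}2+\sum_{a<b,\ a\not\prec b}c_ac_b$.

\begin{lem}\label{lem:count}
We have $\Theta(f_Y)=\sum_k\bq^{k-\eta}X^N(W(c,k),m)$.
\end{lem}

\begin{proof}
The left side is a weighted count of chains $O^N=L_0\supset L_1\supset\dots\supset L_n$ with $\dim L_{b-1}/L_b=c_b$, $zL_{p(b)}\subset L_b$, and $\epsilon_N\in L_m$. Since $p(b)<b$, we have $zL_{b-1}\subset L_b$, so $\omega_i(L_b)-\omega_i(L_{b-1})\in\{0,1\}$. Let $C_i$ be the set of $b$ for which this difference is $1$. Then $\omega_i(L_n)=|C_i|$. The condition $\epsilon_N\in L_m$ says that $\omega_N(L_m)=0$, that is, $C_N\cap[1,m]=\emptyset$. It remains to count the chains giving a prescribed $C$.

Suppose $L_0,\dots,L_{b-1}$ have been chosen, and put $J=zL_{p(b)}$. Then $zL_{b-1}\subset J\subset L_{b-1}$, the second inclusion because $p$ is weakly increasing. So choosing $L_b$ amounts to choosing any subspace $H'$ of codimension $c_b$ in $H=L_{b-1}/J$. Filter $H$ by the images $H^i$ of $L_{b-1}\cap M^i$. We have
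\[
\dim H^i/H^{i+1}=\omega_i(J)-\omega_i(L_{b-1})=1-|C_i\cap[p(b)+1,b-1]|.
\]
Let $A$ be the set of $i$ for which this dimension is $1$. These are the indices for which all letters so far placed in $C_i$ are $\prec b$.

The space $H'\cap H^i$ is the image of $L_b\cap M^i$. Hence $B=\{i\mid b\in C_i\}$ is the complement in $A$ of the set of jumps of the induced filtration on $H'$. Any $c_b$-element subset $B\subset A$ can occur, so the sequences $C$ that arise are exactly the arrays of content $c$. By row reduction, the number of $H'$ giving $B$ is $\bq$ raised to the power
\begin{multline*}
|\{(i,j)\in(A\setminus B)\times B\mid i<j\}|\\
=\sum_{j\in B}(j-1)-\binom{c_b}2-|\{(a,i,j)\mid p(b)<a<b,\ a\in C_i,\ j\in B,\ i<j\}|.
\end{multline*}
Summed over $b$, the last term counts the pairs of entries $a<b$ with $a\not\prec b$ that are not inversions of $\rw(C)$. So the total exponent is $\sum_j(j-1)|C_j|-\eta+\inv(C)$, and the lemma follows.
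\end{proof}

\subsection{Resolutions of orbit closures}
We use the following facts from \cite[Propositions 2.3, 2.8, and 3.3]{AH}. The $GL(U)$-orbits $\cO_{\mu\nu}$ in $\cE$ are indexed by pairs of partitions with $|\mu|+|\nu|=d$. They are defined over $\bF_q$ and have connected stabilizers. The dimension of $\cO_{\mu\nu}$ is
\[
\delta_{\mu\nu}=d(d-1)-2\beta_{\mu\nu}+|\mu|,\qquad\text{where }\beta_{\mu\nu}=\sum_i\binom{\mu'_i}2+\sum_i\binom{\nu'_i}2.
\]
Let $Y_{\mu\nu}$ be the variety $Y$ attached to the usual total order, the content $(\nu'_{\nu_1},\dots,\nu'_1,\mu'_1,\dots,\mu'_{\mu_1})$, and $m=\nu_1$. Then its projection $\pi_{\mu\nu}$ is a resolution of $\overline{\cO}_{\mu\nu}$ and an isomorphism over $\cO_{\mu\nu}$. For this variety, Lemma \ref{lem:count} reads
\begin{equation}\label{eq:chain}
\Theta(f_{Y_{\mu\nu}})=\bq^{-\beta_{\mu\nu}}e_{\mu'}\bar e_{\nu'}.
\end{equation}

Let $\IC_{\mu\nu}$ be the intersection complex of $\overline\cO_{\mu\nu}$, normalized to be the constant sheaf in degree $0$ on $\cO_{\mu\nu}$. The next lemma belongs to the Springer theory of $\cE$ developed in \cite[\S4]{AH} and \cite{FGT}; we include a proof. The symbol $K$ denotes Kostka numbers, taken to be zero for partitions of different sizes.

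\begin{lem}\label{lem:kostka}
Over $\overline\bF_q$ we have
\[
R\pi_{\mu\nu*}\Ql[\delta_{\mu\nu}]\cong\bigoplus_{\rho,\sigma}\IC_{\rho\sigma}[\delta_{\rho\sigma}]^{\oplus K_{\rho'\mu'}K_{\sigma'\nu'}}.
\]
\end{lem}

\begin{proof}
Stratify $Z=Y_{\mu\nu}\times_\cE Y_{\rho\sigma}$ by the relative position of the two flags. Let $s$ and $s'$ be the dimensions of the two flag varieties, so that $\delta_{\mu\nu}=2s+|\mu|$ and $\delta_{\rho\sigma}=2s'+|\rho|$. Over one orbit of pairs of flags, the choices of $\xi$ form the conormal bundle of the orbit, which has dimension $s+s'$. The vector $v$ ranges over the intersection of two subspaces, of dimensions $|\mu|$ and $|\rho|$. So each stratum is irreducible of dimension at most $(\delta_{\mu\nu}+\delta_{\rho\sigma})/2$, with equality exactly when these two subspaces coincide.

Relative positions are indexed by nonnegative integer matrices with given row and column sums, and equality corresponds to block diagonal matrices. Hence the number of strata attaining the bound is $\langle e_{\mu'},e_{\rho'}\rangle\langle e_{\nu'},e_{\sigma'}\rangle$.

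Taking $(\rho,\sigma)=(\mu,\nu)$ shows that $\pi_{\mu\nu}$ is semismall. So the left side of the lemma, which we call $\mathcal K_{\mu\nu}$, is a self-dual semisimple perverse sheaf. Since stabilizers are connected, its simple summands have the form $\IC_{\rho\sigma}[\delta_{\rho\sigma}]$. Let $\mathsf M$ be the matrix whose row $(\mu,\nu)$ records their multiplicities. It is unitriangular when orbits are ordered by dimension. Verdier duality and the K\"unneth formula give
\begin{align*}
\dim\Hom(\mathcal K_{\mu\nu},\mathcal K_{\rho\sigma})&=\dim H^0_c(\cE,\mathcal K_{\mu\nu}\otimes\mathcal K_{\rho\sigma})\\
&=\dim H_c^{\delta_{\mu\nu}+\delta_{\rho\sigma}}(Z)=\langle e_{\mu'},e_{\rho'}\rangle\langle e_{\nu'},e_{\sigma'}\rangle .
\end{align*}
These numbers are the entries of $\mathsf M\mathsf M^{\top}$.

Let $\mathsf K$ be the matrix of multiplicities claimed in the lemma. Since $e_{\mu'}=\sum_\rho K_{\rho'\mu'}s_\rho$, we have $\mathsf K\mathsf K^\top=\mathsf M\mathsf M^\top$. A nonzero off-diagonal entry of $\mathsf K$ has $\rho\le\mu$ and $\sigma\le\nu$ in dominance order, and hence $\delta_{\rho\sigma}<\delta_{\mu\nu}$. Thus $\mathsf M^{-1}\mathsf K$ is both unitriangular and orthogonal, so it is the identity.
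\end{proof}

\subsection{Weights}
Return to a general $Y$. We apply purity and the decomposition theorem \cite[\S\S5.1--5.4]{BBD}. Since $Y$ is smooth and $\pi$ is proper, $R\pi_*\Ql$ is pure of weight $0$, as is each $\IC_{\mu\nu}$. The perverse cohomology sheaves of $R\pi_*\Ql$ are therefore pure and geometrically semisimple. They are also equivariant, so over $\overline\bF_q$ we have
\[
R\pi_*\Ql\cong\bigoplus_{j,\mu,\nu}H^j_{\mu\nu}(Y)\otimes\IC_{\mu\nu}[-j].
\]
The isotypic decomposition of each perverse cohomology sheaf is stable under Frobenius. So Frobenius acts on the multiplicity space $H^j_{\mu\nu}(Y)$, with eigenvalues of absolute value $q^{j/2}$. Let $\phi_{\mu\nu}(r)$ be the value of $\Theta$ on the trace function of $\IC_{\mu\nu}$ over $\bF_{q^r}$. The trace formula gives, for all $r\ge1$,
\begin{equation}\label{eq:trace}
\Theta(f_Y)=\sum_{j,\mu,\nu}(-1)^j\operatorname{tr}\bigl(\mathrm{Fr}^r,H^j_{\mu\nu}(Y)\bigr)\,\phi_{\mu\nu}(r).
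\end{equation}

Let $\cR$ be the ring of integer combinations of sequences $(\zeta^r)_{r\ge1}$, where $\zeta\in\bC$ and $|\zeta|=q^{j/2}$ for some $j\in\bZ$. These sequences are linearly independent. So $(\zeta^r)\mapsto t^{j/2}$ defines a ring homomorphism $\mathrm{wt}:\cR\to\bZ[t^{\pm1/2}]$, which we extend to polynomials in $x_1,\dots,x_N$.

First apply \eqref{eq:trace} to the varieties $Y_{\mu\nu}$. This gives a triangular linear system for the $\phi_{\rho\sigma}$, with coefficients in $\cR$ and units on the diagonal. By \eqref{eq:chain}, it follows that each $\phi_{\rho\sigma}$ lies in $\cR[x_1,\dots,x_N]$. By Lemma \ref{lem:kostka}, $H^j_{\rho\sigma}(Y_{\mu\nu})$ has dimension $K_{\rho'\mu'}K_{\sigma'\nu'}$ for $j=2\beta_{\rho\sigma}-2\beta_{\mu\nu}$, and vanishes for other $j$. Applying $\mathrm{wt}$ gives
\[
e_{\mu'}\bar e_{\nu'}=\sum_{\rho,\sigma}K_{\rho'\mu'}K_{\sigma'\nu'}\,t^{\beta_{\rho\sigma}}\,\mathrm{wt}(\phi_{\rho\sigma}).
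\]
Since $\mathsf K$ is invertible, $\mathrm{wt}(\phi_{\rho\sigma})=t^{-\beta_{\rho\sigma}}s_\rho\bar s_\sigma$.

Now apply $\mathrm{wt}$ to \eqref{eq:trace} for $Y=Y(\cP,c,m)$. By Lemma \ref{lem:count},
\[
\sum_kt^{k-\eta}X^N(W(c,k),m)=\sum_{j,\mu,\nu}(-1)^j\dim H^j_{\mu\nu}(Y)\,t^{j/2-\beta_{\mu\nu}}s_\mu\bar s_\nu .
\]
Only even $j$ contribute to an integer power of $t$. So Theorem \ref{thm:pos} holds with $g_{\mu\nu}=\dim H_{\mu\nu}^{2(k-\eta+\beta_{\mu\nu})}(Y)$, which does not depend on $N$. \qed

\section{Proof of Proposition \ref{prop:ineq}}\label{sec:pfineq}

\subsection{Preliminary lemmas}

\begin{lem}\label{lem:indep}
The functions $F_{\lambda,i}$, for $\lambda\vdash d$ and $i$ a corner of $\lambda$, are linearly independent.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=1$ being clear. Index the functions by pairs $(\mu,j)$, where $\mu\vdash d-1$ and $j$ is an addable box of $\mu$. Suppose they satisfy a linear relation with coefficients $b_{\mu,j}$. Separate the terms $F_D$ according to whether $d-1\in D$, and replace each by the function $F_{D\setminus\{d-1\}}$ of degree $d-1$. By \eqref{eq:lower} we obtain
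\[
\sum_{\mu,j}b_{\mu,j}\sum_{i\le j}F_{\mu,i}=0,\qquad\sum_{\mu,j}b_{\mu,j}\sum_{i>j}F_{\mu,i}=0.
\]
By induction, $\sum_{j\ge i}b_{\mu,j}=\sum_{j<i}b_{\mu,j}=0$ for every corner $i$ of $\mu$. Hence all $b_{\mu,j}$ vanish.
\end{proof}

Next we compare $X^N$ with $G$. Let $\alpha=(\alpha_1,\dots,\alpha_N)$ be a sequence of nonnegative integers with sum $d$ and $\alpha_N\ge1$. Let $D(\alpha)$ be the set of elements of $[1,d-1]$ that are not partial sums of $\alpha$. A word $w$ is the reading word of an array with column lengths $\alpha$ exactly when $\des(w)\supset D(\alpha)$, and then $w_d$ is the least element of the last column. So, with brackets denoting coefficients,
\begin{equation}\label{eq:coef}
[x^\alpha]\,X^N(W,m)=\sum_{D\supset D(\alpha)}[F_D]\,G(W,m).
\end{equation}
For $N=d$, every subset of $[1,d-1]$ is of the form $D(\alpha)$. Inclusion-exclusion now gives the following.

\begin{lem}\label{lem:transfer}
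There is a linear map, depending only on $d$, that sends $X^d(W,m)$ to $G(W,m)$ for every natural unit interval order, every set $W$ of words of length $d$, and every $m$. \qed
\end{lem}

The last lemma adapts the involutions of Gasharov \cite{Gas} and Shareshian-Wachs \cite{SW} to a restricted color.

\begin{lem}\label{lem:gash}
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item The polynomial $X^N(W(c,k),0)$ is symmetric.
\item Let $\lambda\vdash d$ and $N=\lambda_1$. For $\sigma\in\mathfrak S_N$ put $\alpha(\sigma)_i=\lambda'_{\sigma(i)}-\sigma(i)+i$. Then
\[
\sum_\sigma\sgn(\sigma)\,[x^{\alpha(\sigma)}]\,X^N(W(c,k),m)=|\{T\in\Tab_\lambda(c,k)\mid\last(T)>m\}|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Identify each entry $a$ with its interval $I_a$, and consider the intersection graph on $C_i\sqcup C_{i+1}$. List a component in weakly increasing order. Consecutive entries meet, so they alternate between the two columns, and other pairs of entries are disjoint. Thus the component is a path. A letter lying in both columns gives a component of size two.

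In a component of odd size, exactly half of the edges are inversions, whichever column contains its ends. So \emph{switching} such a component, that is, moving each of its entries to the other column, preserves the type of the array. Switching all odd components exchanges $|C_i|$ and $|C_{i+1}|$, which proves (1).

For (2), call $(\tau,i)\in\mathbb R\times[1,N-1]$ a \emph{collision} if $\tau$ lies in no interval of $C_i\cup C_{i+1}$, and $C_{i+1}$ has exactly one more interval to the left of $\tau$ than $C_i$ has. The intervals are half-open, so an array with a collision has a lexicographically least one, say $(\tau,i)$. Switch all odd components of $C_i\sqcup C_{i+1}$ lying to the right of $\tau$.

No interval starting at or before $\tau$ moves. So the least collision is unchanged, and the operation is an involution. It exchanges $|C_i|-i$ and $|C_{i+1}|-(i+1)$, and therefore reverses the sign of $\sigma$. It also preserves the condition $C_N\cap[1,m]=\emptyset$. Indeed, if $i+1=N$ then $C_N$ has an entry to the left of $\tau$, so all letters to the right of $\tau$ exceed $m$.

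It remains to identify the arrays without collisions. Write $C_i(j)$ for the $j$th smallest entry of $C_i$. We claim that columns $i$ and $i+1$ have a collision if and only if there is an entry $C_{i+1}(j)$ such that $C_i(j)$ is missing or $C_i(j)\succ C_{i+1}(j)$.

Given a collision, the last entry of $C_{i+1}$ to the left of $\tau$ is such an entry. Conversely, suppose $C_{i+1}(j)$ is such an entry. Read $C_i\sqcup C_{i+1}$ in weakly increasing order, and let $\Delta$ be the number of entries read from $C_{i+1}$ minus the number read from $C_i$. Just after $C_{i+1}(j)$ we have $\Delta\ge1$. If its component continues, the next entry is some $C_i(j')$ with $j'<j$, so still $\Delta\ge1$. Then $\Delta$ alternates between these two values until the component ends. Since $\Delta$ starts at $0$ and changes by at most $1$ across each component, it equals $1$ at the end of some component. This gives a collision.

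So the arrays without collisions have weakly decreasing column lengths, which forces $\sigma$ to be the identity. They are exactly the $\cP$-tableaux counted on the right side.
\end{proof}

\subsection{Existence and part (A)}
We use standard properties of Schensted insertion for the usual order \cite{Ful}. For a semistandard tableau $R$, let $y_i(R)$ be the letter ejected by reverse bumping from corner $i$. Then $y_1(R)=\last(R)$, and the row bumping lemma gives $y_1(R)\ge y_2(R)\ge\cdots$. If $V_R$ is the Knuth class of $R$, then for any $m'$,
\begin{equation}\label{eq:classical}
G(V_R,m')=\sum_{i:\ y_i(R)>m'}F_{\sh(R),i}.
\end{equation}

Let $|\mu|+|\nu|=d$. Choose a Knuth class of shape $\nu'$ of permutations of $[1,|\nu|]$, and one of shape $\mu'$ of permutations of $[|\nu|+1,d]$. Let $W_{\mu\nu}$ be the set of all shuffles of a word in the first class with a word in the second. It is a union of Knuth classes, because restriction to an interval of letters preserves Knuth equivalence.

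An array with reading word in $W_{\mu\nu}$ is the same as a pair of arrays with reading words in the two classes. The arrays with reading word in a Knuth class of shape $\mu'$ have generating function $s_\mu$. Hence, for the usual order,
\[
X^d(W_{\mu\nu},|\nu|)=s_\mu(x_1,\dots,x_d)\,s_\nu(x_1,\dots,x_{d-1}).
\]
Theorem \ref{thm:pos} and Lemma \ref{lem:transfer} now give
\[
G(W(c,k),m)=\sum_{\mu,\nu}g_{\mu\nu}\,G(W_{\mu\nu},|\nu|).
\]
This is a sum of functions of the form \eqref{eq:classical}, each of whose coefficients weakly decrease in $i$. So the integers $a_m(\lambda,i)$ exist and satisfy (A). They are unique by Lemma \ref{lem:indep}.

\subsection{Parts (B) and (C)}
In Lemma \ref{lem:gash}(2) we always have $\alpha(\sigma)_N\ge1$. By \eqref{eq:coef}, the left side there equals $\Lambda(G(W(c,k),m))$ for a linear functional $\Lambda$ depending only on $\lambda$. To prove (B), we must show that this value is the coefficient of $F_{\lambda,1}$.

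If $\cP$ is a total order, this follows from \eqref{eq:classical} and Lemma \ref{lem:gash}(2), since $y_1(R)=\last(R)$. The polynomials $X^d(W(c',0),m')$ of total orders include all products $e_\mu(x_1,\dots,x_d)e_\nu(x_1,\dots,x_{d-1})$ of degree $d$. So by Theorem \ref{thm:pos} and Lemma \ref{lem:transfer}, the function $G(W(c,k),m)$ for any $\cP$ is a linear combination of such functions for total orders. Part (B) follows by linearity.

By Lemma \ref{lem:gash}(1), $X^d(W(c,k),0)$ is a linear combination of the $X^d(W_{\mu\emptyset},0)$. So $G(W(c,k),0)$ is a linear combination of functions \eqref{eq:classical} with $m'=0$. Therefore $a_0(\lambda,i)$ does not depend on $i$, and (C) follows from (B). \qed

\section{Proof of Theorems \ref{thm:rs} and \ref{thm:main}}\label{sec:pfmain}

\subsection{A preliminary lemma}

\begin{lem}\label{lem:lists}
For any partial insertion of level $d$, any $\lambda\vdash d+1$, and any type $(c,k)$, we have
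\[
|\{(S,y)\in E_i(\lambda,c,k)\mid y>m\}|=a_m(\lambda,i).
\]
\end{lem}

\begin{proof}
By (I1)--(I3), the map $w\mapsto(PT(w),QT(w))$ on words of length $d$ is a bijection preserving types and descent sets. For a letter $y$, let $QT(wy)$ be obtained from $QT(w)$ by placing $d+1$ in $\bx(PT(w),y)$. If $d$ lies in corner $h$ of $QT(w)$, then $w_d=y_h(PT(w))$. By \eqref{eq:lower}, $d$ is a descent of $QT(wy)$ exactly when $w_d\succ y$. Thus $\des(QT(wy))=\des(wy)$.

Fix $Q\in\SYT_\lambda$ with $d+1$ in corner $i$. Then $wy\mapsto(PT(w),y)$ is a bijection from the words of $W(c,k)$ with recording tableau $Q$ onto $E_i(\lambda,c,k)$. Summing over $Q$ gives
\[
G(W(c,k),m)=\sum_{\lambda,i}|\{(S,y)\in E_i(\lambda,c,k)\mid y>m\}|\,F_{\lambda,i}.
\]
The lemma follows from the uniqueness in Proposition \ref{prop:ineq}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rs}}
We show by induction that the algorithm of Section \ref{sec:alg} produces a partial insertion of level $d$ such that
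\begin{equation}\label{eq:top}
\bx(T^-,\last(T))\text{ is corner $1$ of }\sh(T)\qquad\text{for all $T$ of size $d+1$}.
\end{equation}
For $d=0$ this is trivial. Assume it for $d$, and consider $\lambda\vdash d+1$ and a type $(c,k)$.

\emph{The lists match.} By Lemma \ref{lem:lists} and Proposition \ref{prop:ineq}(C), each $E_i$ has $|\Tab_\lambda(c,k)|$ elements. By \eqref{eq:top}, the injective map $T\mapsto(T^-,\last(T))$ takes $\Tab_\lambda(c,k)$ into $E_1$, so it is a bijection. Hence Step 3 is well defined, and it satisfies (I1)--(I4) whatever order is used on the tableaux. Moreover, by Proposition \ref{prop:ineq}(A) for all $m$,
\begin{equation}\label{eq:dom}
\text{the $s$th letter in the list $E_i$ is at least the $s$th letter in the list $E_{i+1}$.}
\end{equation}

\emph{An auxiliary extension.} Run Steps 1--3 for all shapes and types, but list the tableaux in weakly decreasing order of $\last(T)$. By \eqref{eq:dom}, this gives a partial insertion of level $d+1$. Denote its ejected letters by $y'_i(T)$, so that $y'_1(T)=\last(T)$.

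Suppose $\lambda$ is stepped. Let $\lambda^+$ be $\lambda$ together with addable box $1$. This box lies at the bottom of the last column, so it is corner $1$ of $\lambda^+$. Fix a letter $y$, and let $(c^+,k^+)$ be the type of $wy$ for $w\in W(c,k)$. Apply Lemma \ref{lem:lists} to the auxiliary extension, and use Proposition \ref{prop:ineq}(B) with $m=y-1$ and $m=y$. We find that the pairs in $E_1(\lambda^+,c^+,k^+)$ with letter $y$ are as numerous as the tableaux $T^+\in\Tab_{\lambda^+}(c^+,k^+)$ with $\last(T^+)=y$. By the definitions of $\bx$ and $\theta$, this says
\[
|\{T\mid p(y'_2(T))<y\le p(\last(T))\}|=|\{T\mid\theta(T)<y\le p(\last(T))\}|,
\]
where $T$ ranges over $\Tab_\lambda(c,k)$. Both $p(y'_2(T))$ and $\theta(T)$ are at most $p(\last(T))$. Subtracting each side from $|\{T\mid y\le p(\last(T))\}|$ gives
\[
|\{T\mid y\le p(y_2'(T))\}|=|\{T\mid y\le\theta(T)\}|\qquad\text{for all }y\in[1,n].
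\]
So the values of $p$ on the letters of $E_2$ form the same multiset as the values of $\theta$ on $\Tab_\lambda(c,k)$.

\emph{The actual extension.} Now list the tableaux by $\theta$, as in Step 2. If $\lambda$ is stepped, the equality of multisets gives $p(y_2(T))=\theta(T)\le p(y_1(T))$. If $\lambda$ is not stepped, the tableaux are listed by $p(\last(T))$, and \eqref{eq:dom} gives $p(y_2(T))\le p(y_1(T))$ whenever corner $2$ exists. In both cases \eqref{eq:dom} gives $y_2(T)\ge y_3(T)\ge\cdots$. This proves \eqref{eq:nested} at level $d+1$.

To check \eqref{eq:top} at level $d+1$, let $T^+$ have size $d+2$, and put $T=(T^+)^-$ and $y=\last(T^+)$.
\begin{itemize}
\item If the last column of $T^+$ has one box, then $y_1(T)=\last(T)\not\succ y$. So $\bx(T,y)$ is addable box $0$.
\item Otherwise $y_1(T)\succ y$. Either $T$ is a single column, or its shape is stepped and $y>\theta(T)=p(y_2(T))$. In both cases $\bx(T,y)$ is addable box $1$.
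\end{itemize}
Each time, the box found is corner $1$ of $\sh(T^+)$. This completes the induction, so the algorithm defines a $\cP$-insertion.

Parts (A)--(D) of the theorem follow from (I1)--(I4), respectively, by induction on the length of the word. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Put $w\approx w'$ if $PT(w)=PT(w')$. Part (A) follows from Theorem \ref{thm:rs}(B). Part (B) holds because $PT(wy)=PT(w)\leftarrow y$.

Let $V$ be the class with insertion tableau $T$. By Theorem \ref{thm:rs}(D), it contains $\rw(T)$ and the reading word of no other $\cP$-tableau. By Theorem \ref{thm:rs}(A) and (C), $QT$ is a descent-preserving bijection from $V$ to $\SYT_{\sh(T)}$. Therefore
\[
\gamma_V=t^{\inv(T)}\sum_{Q\in\SYT_{\sh(T)}}F_{\des(Q)}=t^{\inv(T)}s_{\sh(T)},
\]
which proves (C). \qed

\end{document}
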